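\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{C}\mathrm{P}^2}
\def\CPb{\overline{\mathbb{C}\mathrm{P}}{}^2}
\def\conn{\mathbin{\#}}
\def\spincs{\mathfrak{s}}
\def\Pin{\operatorname{Pin}(2)}
\def\SWF{\operatorname{SWF}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\gen}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\title{Disjoint PL spheres in closed, simply-connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that many closed, simply-connected, smooth $4$-manifolds, including $K3$ and $\CP \conn 17\CPb$, contain a locally flat link of $2$-spheres which is not homotopic to any piecewise-linear embedding, whatever singularities are allowed. The existence of such an embedding can depend on the smooth structure. We also find three orthogonal primitive classes in $\#_3 \CP$ which cannot be represented by disjoint piecewise-linear spheres; in this manifold, three is the least possible number. The obstructions come from the $10/8$ theorem, the Bauer--Furuta invariants, and the Heegaard Floer $d$ invariants.
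\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth $4$-manifold with its compatible piecewise-linear structure. A \emph{PL sphere} in $X$ is a piecewise-linear embedding of $S^2$, which may be locally knotted at finitely many points. A \emph{link of spheres} in $X$ is a topological, locally flat embedding of a finite disjoint union of $2$-spheres. We say that a link \emph{has a PL model} if it is homotopic to a piecewise-linear embedding, that is, to a union of pairwise disjoint PL spheres.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a closed, simply-connected, smooth, indefinite $4$-manifold whose signature is a nonzero multiple of $16$. Then $X$ contains a link of spheres with no PL model. In $\CP \conn 17\CPb$, the link can be taken to be nine parallel copies of one sphere. In $K3$, it can be taken to be ten parallel copies of each of three spheres.
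\end{theorem}

This covers every simply-connected spin manifold of nonzero signature. The obstruction behind it does not distinguish between smooth structures, but there is a second one which does.

\begin{theorem}\label{thm:exotic}
There is a closed symplectic $4$-manifold $X$ homeomorphic to $\#_3(S^2 \times S^2)$ such that every homeomorphism $\#_3(S^2\times S^2) \to X$ carries some smooth link of spheres to a link with no PL model. There is also a homeomorphism $K3 \conn K3 \conn (S^2\times S^2) \to E(4)$ with this property.
\end{theorem}

If we only prescribe the homology classes, far fewer components are needed.

\begin{theorem}\label{thm:three}
The pairwise orthogonal primitive classes
\[
(1,2,2), \qquad (2,1,-2), \qquad (2,-2,1)
\]
in $H_2(\#_3\CP)$ cannot be represented by disjoint PL spheres. Any two orthogonal classes in this manifold can be.
\end{theorem}

Here is some context. Cappell and Shaneson \cite{CS} proved that in even dimensions $m \ge 6$, a simply-connected compact PL manifold which is homotopy equivalent to a closed $(m-2)$-manifold has a PL spine. In dimension $4$, Matsumoto \cite{Matsumoto} found a spineless homotopy torus, and Levine and Lidman \cite{LL} found spineless homotopy $2$-spheres. Kim and Ruberman \cite{KR} showed that infinitely many of the latter have topological spines, and Hayden and Piccirillo \cite{HP} showed that the existence of a spine depends on the smooth structure. All of these manifolds have complicated boundaries, which the arguments need. For instance, the obstruction in \cite{LL} is read off from the boundary.

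The closed case is tied to Problem 4.18 of Kirby's list \cite{Kirby}, which asks whether a closed, simply-connected $4$-manifold must have a handle decomposition without $1$-handles, or without $1$- and $3$-handles. Without $1$-handles, every homology class is represented by a PL sphere, and Yasui \cite[Section 3]{Yasui} asked whether this conclusion always holds. Hom and Lidman \cite{HL}, Yasui \cite{Yasui}, and Rasmussen \cite{Rasmussen} (in a withdrawn preprint) gave obstructions to such decompositions. They apply to exotic definite manifolds, to manifolds which are symplectic for both orientations, and to exotic copies of $S^2\times S^2$ with nonzero Ozsv\'ath--Szab\'o invariant, and those papers do not supply simply-connected examples. As far as we know, the theorems above are the first unconditional gauge-theoretic obstructions to PL embeddings of spheres in closed, simply-connected $4$-manifolds which allow arbitrary singularities.

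We do not answer Yasui's question or Problem 4.18. An example with one component would show that $1$-handles are sometimes necessary, and an example with two would show that $1$- or $3$-handles are (see Proposition \ref{prop:two}). Our methods stop at three.

The difficulty in all three theorems is that nothing is known about the knots at the singular points. Yasui's idea is to cancel them against their mirrors in the oppositely oriented manifold. For Theorem \ref{thm:main}, we do this many times over against a single reversed copy of $X$, and obtain a spin manifold which violates the $10/8$ theorem. For Theorem \ref{thm:exotic}, we show that each PL sphere forces a factor of the Bauer--Furuta map of a reversed copy to vanish in homology, and we bound the number of such factors using connective $K$-theory. Theorem \ref{thm:three} uses the obstruction of \cite{LL} on three spheres at once. Section \ref{sec:obstructions} proves the obstructions, and Section \ref{sec:construction} gives the examples.

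\section{Obstructions}\label{sec:obstructions}

\begin{convention}\label{conv}
Manifolds are smooth and oriented unless stated otherwise. We write $\overline X$ for $X$ with the opposite orientation, and $\bar\alpha$ for a class $\alpha \in H_2(X)$ viewed in $\overline X$. We write $T_n(K)$ for the $4$-ball with an $n$-framed $2$-handle attached along $K$.

A PL sphere may be replaced, inside any given neighborhood, by a homologous one which is smooth away from one point and is the cone on a knot $K$ near that point. (Join the singular points by an arc in the sphere, and cone off in a ball around the arc.) We always assume that this has been done, and call $K$ the \emph{knot} of the sphere. If the sphere has square $n$, it has a neighborhood $T_n(K)$.

Every multiple of the class of the sphere is represented by a PL sphere in this neighborhood. To see this, take parallel copies of the core of the $2$-handle, band their boundaries together, and cone off the resulting knot.
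\end{convention}

For one sphere, the next lemma is due to Yasui \cite[Section 2]{Yasui}.

\begin{lemma}\label{lemma:double}
Let $S_1,\dots,S_n \subset X$ be disjoint PL spheres, and let $S_1',\dots,S_n' \subset X'$ be disjoint PL spheres whose knots are the mirrors of the knots of the $S_j$. Then $X \conn X'$ contains disjoint smooth spheres in classes $[S_j] \pm [S_j']$. The construction leaves unchanged any further PL spheres which are disjoint from the given ones.
\end{lemma}

\begin{proof}
Join small balls around the cone points of the $S_j$ by tubes which miss all of the spheres. The result is a ball $B$ whose boundary meets $\bigcup S_j$ in the split union of their knots. Do the same in $X'$ to get $B'$. Remove the interiors of $B$ and $B'$, and glue by an orientation-reversing diffeomorphism which matches the two links. The smooth disks $S_j - B$ and $S_j' - B'$ fit together into the required spheres.
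\end{proof}

\subsection*{The $10/8$ obstruction}

Suppose that a closed spin $4$-manifold has intersection form $2p(-E_8) \oplus qH$, where $H$ is the hyperbolic form and $p \ge 2$. Furuta \cite{Furuta} proved that $q \ge 2p+1$, and Hopkins, Lin, Shi, and Xu \cite{HLSX} showed that in fact
\begin{equation}\label{eq:108}
q \ge 2p+2.
\end{equation}
Inequalities of this kind have often been used to obstruct disks bounded by a given knot; see for instance \cite{MMP}. The next bound holds for all knots simultaneously.

\begin{theorem}\label{thm:108}
Let $X$ be closed and simply-connected, with $\sigma(X)<0$ and $n = b^+(X) \ge 1$. Let $\alpha_1,\dots,\alpha_n$ be a basis for a direct summand of $H_2(X)$ on which the intersection form vanishes. Let $k$ be an integer with $(k-1)\abs{\sigma(X)} \ge 32$, and assume either that $X$ is spin, or that $\alpha_1$ is characteristic and $k$ is odd. If $X$ contains $kn$ disjoint PL spheres, with $k$ of them in each class $\alpha_j$, then
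\begin{equation}\label{eq:packing}
b^-(X) \ge \frac{(k-1)\abs{\sigma(X)}}{8} + 2.
\end{equation}
\end{theorem}

\begin{proof}
Call the spheres $S_{ij}$, where $1 \le i \le k$ and $[S_{ij}] = \alpha_j$. Let $X^{(1)},\dots,X^{(k)}$ be copies of $X$. For each $i$ in turn, apply Lemma \ref{lemma:double} to the spheres $S_{i1},\dots,S_{in}$ in $X^{(i)}$ and the same spheres in $\overline X$. We use a single copy of $\overline X$ throughout, which is possible because all of the $S_{ij}$ are disjoint. We find that
\[
Z_0 = \overline X \conn X^{(1)} \conn \cdots \conn X^{(k)}
\]
contains $kn$ disjoint smooth spheres $\Sigma_{ij}$ in classes $\alpha_j^{(i)} \pm \bar\alpha_j$. Each has square zero.

Let $I \subset H_2(Z_0)$ be the span of these classes. They project to a basis for a direct summand of $\bigoplus_i H_2(X^{(i)})$, so $I$ is a direct summand of rank $kn$. In particular, each $\Sigma_{ij}$ has an algebraic dual which is orthogonal to the other spheres. Let $Z$ be the result of surgery on all of the $\Sigma_{ij}$. Then $H_1(Z)=0$, and the intersection form of $Z$ is the form induced on $I^\perp/I$. Hence
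\[
b^+(Z) = \big(b^-(X) + kn\big) - kn = b^-(X), \qquad \sigma(Z) = (k-1)\sigma(X).
\]

This form is even. That is clear when $X$ is spin. In the other case, since $k$ is odd,
\[
\sum_{i=1}^k [\Sigma_{i1}] \equiv \bar\alpha_1 + \sum_{i=1}^k \alpha_1^{(i)} \pmod 2.
\]
Thus $I$ contains a characteristic class of $Z_0$, and every element of $I^\perp$ has even square. As $H_1(Z)=0$, it follows that $Z$ is spin. Now apply \eqref{eq:108} with $q = b^-(X)$ and $p = (k-1)\abs{\sigma(X)}/16$.
\end{proof}

\subsection*{The Bauer--Furuta obstruction}

\begin{theorem}\label{thm:BF}
Let $X$ be a closed, simply-connected spin $4$-manifold with $b^+(X) \equiv 3 \pmod 4$. Let $\spincs$ be a spin$^c$ structure with $c_1(\spincs)^2 = 2\chi(X)+3\sigma(X)$ and odd Seiberg--Witten invariant. If $S_1,\dots,S_k \subset X$ are disjoint PL spheres of square zero with $\gen{c_1(\spincs),[S_i]} \ne 0$ for all $i$, then
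\[
k \le 5b^-(X)+13.
\]
\end{theorem}

We recall the facts that we need. Let $(W,\spincs)$ be a compact, connected spin$^c$ $4$-manifold with $b_1(W)=0$ whose boundary is a possibly empty union of rational homology spheres. Its Bauer--Furuta invariant \cite{BF, Manolescu03} is a stable map
\[
\Psi(W) \colon S^{V} \to \SWF(\partial W), \qquad \dim V = \frac{c_1(\spincs)^2 - \sigma(W)}{4} - b^+(W).
\]
Here $V$ is a virtual representation, and the target is the smash product of the Seiberg--Witten Floer spectra of the boundary components. (Source and target may carry a common formal fractional suspension, which plays no role.) The map is $S^1$-equivariant, and it is $\Pin$-equivariant when $\spincs$ comes from a spin structure. It has the following properties.

\begin{enumerate}
\item Suppose that $P_1,\dots,P_k$ are disjoint codimension-zero submanifolds of the interior of $W$, each with $b_1=0$ and bounded by a rational homology sphere. Then, up to suspension, $\Psi(W)$ factors equivariantly through $\Psi(P_1)\wedge\dots\wedge\Psi(P_k)$. Moreover, $\Psi(W \conn W') = \Psi(W)\wedge\Psi(W')$. These are cases of the gluing theorem \cite{Manolescu07, KLS}.
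\item If $\partial W$ is a lens space, then $\SWF(\partial W)$ is a sphere. If in addition $W$ is negative-definite, the dimension of this sphere is at least $\dim V$ \cite{Manolescu03}.
\item If $W$ is closed, $b^+(W)\equiv 3 \pmod 4$, $c_1(\spincs)^2 = 2\chi(W)+3\sigma(W)$, and the Seiberg--Witten invariant is odd, then $\Psi(W)$ is nonequivariantly the Hopf map $\eta$ \cite{Bauer}.
\item If $W$ is closed and spin, then $\Psi(W)$ has the form $S^{n\mathbb H} \to S^{b\widetilde{\mathbb R}}$, where $b = b^+(W)$, $n = -\sigma(W)/16$, and $\widetilde{\mathbb R}$ is the sign representation. It has degree $\pm 1$ on the fixed sets of $j \in \Pin$ \cite{Furuta, BF}.
\end{enumerate}

Call a stable map a \emph{ghost} if it induces zero on nonequivariant homology with $\F_2$ coefficients. By the K\"unneth formula, the smash product of a ghost with any map is a ghost. Writing $f\wedge g = (f\wedge 1)\circ(1\wedge g)$, we see that a smash product with $\ell$ ghost factors is a composite of maps, $\ell$ of which are ghosts.

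The next lemma combines the character computation in Furuta's theorem, in the form given by Bryan \cite{Bryan}, with the standard ghost lemma (see \cite{Christensen}).

\begin{lemma}\label{lemma:ghosts}
Let $Z$ be a closed, simply-connected spin $4$-manifold with $b=b^+(Z)$ even, and let $n=-\sigma(Z)/16$. If $\Psi(Z)$ is a composite of $\Pin$-equivariant stable maps, $\ell$ of which are ghosts, then $\ell \le 3b-5n+1$.
\end{lemma}

\begin{proof}
Restrict to the group $G \cong \Z/4$ generated by $j$, and let $L$ be the character sending $j$ to $i$. Then $\mathbb H = L\oplus L^{-1}$, and $b\widetilde{\mathbb R}$ is the sum of $b/2$ copies of $L^{\otimes 2}$. Under the Thom isomorphisms, $\Psi(Z)$ acts on equivariant $K$-theory as multiplication by some $\gamma \in R(G)$. By property (4) and tom Dieck's character formula,
\[
\gamma(j) = \pm\frac{2^{b/2}}{\big((1-i)(1+i)\big)^{n}} = \pm 2^t, \qquad t = \frac b2 - n.
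\]
Since $\gamma(j)$ is an algebraic integer, $t \ge 0$.

Let $E$ be the unit sphere in the sum of $2t+1$ copies of $L$. The quotient $B=E/G$ is a lens space of dimension $4t+1$, and
\[
K^0(B) = R(G)/(1-L)^{2t+1}.
\]
The image of $\gamma$ in this ring is not divisible by $2^{t+1}$. Otherwise, evaluating at $j$ would show that $(1-i)^{2t+1}$ divides $2^t$ in $\Z[i]$, whereas $2^t$ is a unit multiple of $(1-i)^{2t}$.

We now pass to connective $K$-theory $ku$. The map $\Psi(Z)$ induces a map of Thom spectra over $B$. It pulls back the Thom class to $\gamma'$ times the Thom class, where $\gamma' \in ku^{e}(B)$ and $e = b-4n$. The element $\gamma'$ maps to $\gamma$ in periodic $K$-theory, so it is not divisible by $2^{t+1}$. Therefore $\gamma'$ is nonzero in $(ku\wedge M)^e(B)$, where $M$ is the mod $2^{t+1}$ Moore spectrum.

Let $T$ be the Postnikov truncation of $ku$ which retains the homotopy groups in degrees $0,2,\dots,b$. The fiber of $ku \wedge M \to T\wedge M$ has no homotopy below degree $b+2$, and $b+2+e = 4t+2 > \dim B$. Hence $\gamma'$ remains nonzero in $(T\wedge M)^e(B)$. In other words, $\Psi(Z)$ induces a nonzero map on the cohomology theory
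\[
h^*(A) = (T\wedge M)^*(E_+\wedge_G A).
\]
This theory is represented by the $G$-spectrum $D\wedge T\wedge M$, where $D$ is the dual of $E_+$.

Each of the three factors has a finite filtration. The cell structure of $E$ filters $D$ with $4t+2$ layers, each a shift of $G_+$. The Postnikov tower filters $T$ with $b/2+1$ layers, each a shift of $H\Z$. Finally, $M$ has a filtration with $t+1$ layers, each the mod $2$ Moore spectrum. The total filtration of the smash product thus has
\[
(4t+1) + \frac b2 + t + 1 = 3b-5n+2
\]
layers, each a wedge of shifts of $G_+\wedge H\F_2$.

Equivariant maps from $A$ to a shift of $G_+\wedge H\F_2$ are nonequivariant mod $2$ cohomology classes of $A$, and a ghost pulls all of these back to zero. So a map into one stage of the filtration, when precomposed with a ghost, lifts to the next stage. Consequently, a composite containing $3b-5n+2$ ghosts induces zero on $h^*$. This proves the lemma.
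\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BF}]
We may assume that $k \ge 1$. Since $X$ is spin, $c_1(\spincs)$ is even. After reorienting each sphere and doubling its class as in Convention \ref{conv}, we may assume that $\gen{c_1(\spincs),[S_i]} \ge 4$. Let $K_i$ be the knot of $S_i$.

First consider $X' = X \conn k\CPb$. Extend $\spincs$ so that $c_1$ evaluates to $1$ on each exceptional sphere, and tube $S_i$ to the $i$th exceptional sphere. We obtain disjoint submanifolds $P_i = T_{-1}(K_i)$ of $X'$, and $c_1$ evaluates to at least $5$ on a generator of $H_2(P_i)$. By the blow-up formula and property (3), $\Psi(X')$ is nonequivariantly $\eta$. Since $\eta$ is detected by $Sq^2$, it has Adams filtration one and cannot factor through two ghosts. By property (1), at most one of the maps $\Psi(P_i)$ is a ghost.

Next, let $r$ be the least odd integer with $16r \ge k$, and consider the spin manifold
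\[
Z = \overline X \conn rK3.
\]
The Kummer construction provides $16$ disjoint spheres of square $-2$ in each copy of $K3$. Tubing each $S_i \subset \overline X$ to a different one of these gives disjoint submanifolds $Q_i = T_{-2}(\overline{K_i})$ of $Z$, which inherit its spin structure.

We claim that $\Psi(P_i)\wedge\Psi(Q_i)$ is nonequivariantly null-homotopic. By Lemma \ref{lemma:double}, $P_i \conn Q_i$ contains a smooth sphere $\Sigma$ with $\Sigma^2=-3$, which we orient so that $x = \gen{c_1,[\Sigma]} \ge 5$. Let $N$ be its tubular neighborhood. The spin$^c$ structure on $N$ which evaluates to $x-6$ on $\Sigma$ has the same restriction to $\partial N$, and it has larger $c_1^2$ because $\abs{x-6} < x$. Applying property (2) to that structure, we see that our $\Psi(N)$ is a map from a sphere to a sphere of strictly larger dimension. It is therefore nonequivariantly null-homotopic, and the claim follows from property (1).

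By the K\"unneth formula, $\Psi(Q_i)$ is a ghost whenever $\Psi(P_i)$ is not. Thus at least $k-1$ of the $\Pin$-equivariant maps $\Psi(Q_i)$ are ghosts, and $\Psi(Z)$ factors through their smash product. Now $b^-(X)$ is odd, so $b = b^-(X)+3r$ is even, and $n = \sigma(X)/16 + r$. Lemma \ref{lemma:ghosts} gives
\[
k-1 \le 3b^-(X) - \frac{5}{16}\sigma(X) + 4r + 1.
\]
Using $r < k/16+2$ and $-\sigma(X) < b^-(X)$, we obtain
\[
\frac34 k < \frac{53}{16}\, b^-(X) + 10,
\]
and hence $k \le 5b^-(X)+13$.
\end{proof}

\subsection*{The $d$ invariant obstruction}

Levine and Lidman \cite{LL} observed that the Ni--Wu formula constrains the complement of a PL sphere. For a knot $K$, let $V_i(K)$ be the nonnegative integers defined in \cite{NiWu}. If a spin$^c$ structure on $T_n(K)$, with $n>0$, has $c_1$ evaluating to $x$ on a generator and $\abs x \le n$, then the correction term \cite{OS} of its restriction to the boundary is
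\begin{equation}\label{eq:NiWu}
\frac{x^2-n}{4n} - 2V_{(n-\abs x)/2}(K).
\end{equation}

\begin{proposition}\label{prop:d}
Let $X$ be closed, simply-connected, and positive-definite, with $b_2(X)=m$. Suppose that $X$ contains disjoint PL spheres $S_1,\dots,S_m$ with squares $n_i>0$ and knots $K_i$. Let $c$ be a characteristic class such that the numbers $x_i = c\cdot[S_i]$ satisfy $\abs{x_i}\le n_i$. Then
\begin{equation}\label{eq:V}
\sum_{i=1}^m V_{(n_i-\abs{x_i})/2}(K_i) = \frac{c^2-m}{8}.
\end{equation}
\end{proposition}

\begin{proof}
Remove disjoint neighborhoods $T_{n_i}(K_i)$ of the spheres, together with tubes joining them. What remains is a rational homology ball bounded, up to orientation, by the connected sum of the manifolds $S^3_{n_i}(K_i)$. The spin$^c$ structure with first Chern class $c$ extends over it, so the $m$ correction terms \eqref{eq:NiWu} sum to zero \cite{OS}. The classes $[S_i]$ form an orthogonal rational basis, so $\sum x_i^2/n_i = c^2$, and \eqref{eq:V} follows.
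\end{proof}

\section{Construction}\label{sec:construction}

We now exhibit links and homology classes which violate these conditions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Orient $X$ so that $\sigma(X)=-16l$ with $l>0$, and let $n=b^+(X)$. Let $M$ be Freedman's closed, simply-connected topological manifold with intersection form $2l(-E_8)$. Its Kirby--Siebenmann invariant is zero. By the classification of indefinite forms and Freedman's theorem \cite{Freedman}, $X$ is homeomorphic to
\[
M \conn R_1 \conn \cdots \conn R_n,
\]
where each $R_j$ is an $S^2$-bundle over $S^2$. We take all of these bundles to be trivial, except that $R_1$ is twisted if $X$ is not spin.

Let $\alpha_j$ be the class of a fiber of $R_j$. These classes are a basis for a direct summand on which the form vanishes, and $\alpha_1$ is characteristic if $X$ is not spin. For any $k$, a union of $k$ fibers from each $R_j$ is a link of spheres in $X$. If $k$ is odd and large enough, then \eqref{eq:packing} fails, so this link has no PL model by Theorem \ref{thm:108}.

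For $\CP \conn 17\CPb$ we have $n=1$, and for $k=9$ the inequality \eqref{eq:packing} reads $17 \ge 18$. For $K3$ we have $n=3$, and for $k=10$ it reads $19\ge 20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
Baykur \cite{Baykur} constructed a symplectic manifold $X$ homeomorphic to $\#_3(S^2\times S^2)$. Its canonical class $K_X$ has square $16$, and has Seiberg--Witten invariant $\pm1$ by Taubes \cite{Taubes}. The six factor spheres of $\#_3(S^2\times S^2)$ generate $H_2$, so any homeomorphism to $X$ sends one of them to a class on which $K_X$ is nonzero. By Theorem \ref{thm:BF}, at most $28$ disjoint PL spheres represent this class. Hence the image of $29$ parallel copies of that factor has no PL model.

The elliptic surface $E(4)$ is spin, with $b^+=7$ and $b^-=39$. Its canonical class is $2f$, where $f$ is the fiber. If $s$ is a section, then $\alpha=s+2f$ and $f$ span a hyperbolic summand, whose orthogonal complement is isomorphic to the form of $K3\conn K3$. By \cite{Freedman}, there is a homeomorphism $K3 \conn K3\conn(S^2\times S^2)\to E(4)$ taking a factor sphere to the class $\alpha$. Since $2f\cdot\alpha=2$, Theorem \ref{thm:BF} shows that the image of $209$ parallel copies has no PL model.
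\end{proof}

The next proposition gives the second assertion of Theorem \ref{thm:three}, and explains why fewer than three components would require a solution to part of Kirby's problem.

\begin{proposition}\label{prop:two}
If a closed $4$-manifold $X$ has a handle decomposition with no $1$- or $3$-handles, then any two orthogonal classes $\alpha,\beta\in H_2(X)$ are represented by disjoint PL spheres.
\end{proposition}

\begin{proof}
The zero class is represented by a sphere in a small ball, so by Convention \ref{conv} we may assume that both classes are primitive. Then $\beta^\perp$ is a summand of corank one containing $\alpha$. Choose a basis $\alpha=u_1,\dots,u_{m-1}$ of $\beta^\perp$ and a class $u_m$ with $\beta\cdot u_m=1$. After handle slides, the $2$-handles represent $u_1,\dots,u_m$.

Cone off the core of the first $2$-handle in the $0$-handle, and cone off the cocore of the last $2$-handle in the $4$-handle. The two resulting PL spheres are disjoint. The first represents $\alpha$. The second meets $u_m$ once and misses the other $u_j$, so it represents $\pm\beta$.
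\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose that the three classes are represented by disjoint PL spheres with knots $K_1,K_2,K_3$. Each has square $9$. The table lists six characteristic classes $c$, their pairings with the three spheres, and the resulting instances of \eqref{eq:V}.
\[
\begin{array}{c|c|c}
c & (x_1,x_2,x_3) & \text{equation} \\ \hline
(1,1,1) & (5,1,1) & V_2(K_1)+V_4(K_2)+V_4(K_3)=0 \\
(1,1,-1) & (1,5,-1) & V_4(K_1)+V_2(K_2)+V_4(K_3)=0 \\
(1,-1,1) & (1,-1,5) & V_4(K_1)+V_4(K_2)+V_2(K_3)=0 \\
(3,1,1) & (7,5,5) & V_1(K_1)+V_2(K_2)+V_2(K_3)=1 \\
(1,3,-1) & (5,7,-5) & V_2(K_1)+V_1(K_2)+V_2(K_3)=1 \\
(-1,1,3) & (7,-7,-1) & V_1(K_1)+V_1(K_2)+V_4(K_3)=1
\end{array}
\]
Since every term is nonnegative, the first three rows give $V_2(K_i)=V_4(K_i)=0$ for all $i$. The next two rows then give $V_1(K_1)=V_1(K_2)=1$, which contradicts the last row.
\end{proof}

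\begin{remark}
The classes in Theorem \ref{thm:three} are primitive, so their Matsumoto triple product lies in the trivial group. By a theorem of Yamasaki \cite{Yamasaki}, they are represented by immersed spheres with disjoint images. We do not know whether they are represented by disjoint topologically embedded spheres.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} gives an open subset of $\CP\conn17\CPb$ homeomorphic to $S^2\times\mathbb R^2$ in which at most eight of the spheres $S^2\times\{p\}$ can be approximated by PL embeddings. Indeed, close approximations to nine of them would be disjoint and homologous to the original spheres.
\end{remark}

\begin{remark}
Theorem \ref{thm:108} also applies to the fiber class of the rational elliptic surface $\CP\conn9\CPb$, and shows that it is not represented by nine disjoint PL spheres. An elliptic fibration with six cusp fibers realizes six. We do not know whether the maximum is six, seven, or eight. For the class used in $\CP\conn17\CPb$, seven disjoint PL spheres would produce a spin manifold with form $12(-E_8)\oplus17H$, and hence a counterexample to the $11/8$ conjecture.
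\end{remark}

\end{document}
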